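\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\pal}{\mathrm{pal}}
\newcommand{\fac}{\mathrm{fac}}
\newcommand{\lcp}{\mathrm{lcp}}

\title{A Skolem--Mahler--Lech theorem for words\\ and the palindrome complexity of morphic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all orders of growth of the \emph{palindrome complexity} of morphic sequences. On the lengths $n$ of a given parity, it is ultimately zero or has exact order $1$, $\log\log n$, $\log n$ or $n^{1/d}$. All these orders occur for fixed points of morphisms. This settles a question of Allouche, Baake, Cassaigne and Damanik. The main step is a Skolem--Mahler--Lech theorem for words: the set of indices at which two HD0L sequences coincide is ultimately periodic. This was an open problem even for D0L sequences.
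\end{abstract}

\section{Introduction}

The complexity $\fac_u(n)$ of an infinite sequence $u$ counts its factors of length $n$, and the palindrome complexity $\pal_u(n)$ counts those that are palindromes. Pansiot \cite{Pan} showed in 1984 that the complexity of a fixed point of a morphism has one of five orders of growth. Palindromes in such sequences matter in physics, through the criterion of Hof, Knill and Simon for singular continuous spectrum \cite{HKS}. Allouche, Baake, Cassaigne and Damanik \cite[Section 7]{ABCD} asked whether their number obeys a law like Pansiot's, and proposed the orders $1$, $\log\log n$, $\log n$ and $n$.

We answer this question for all morphic sequences. We prove that \emph{on each parity class, the palindrome complexity of a morphic sequence is ultimately zero or has exact order $1$, $\log\log n$, $\log n$ or $n^{1/d}$, with $d\ge1$ an integer} (Theorem~\ref{main}). Every $d$ occurs for a fixed point, so the proposed list was incomplete (Theorem~\ref{examples}).

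There is a difficulty here that Pansiot's theorem does not meet. One has to know for which $k$ the $k$-th word of an iteration is a palindrome, since a sparse infinite set of such $k$ could produce other orders. We prove more generally that \emph{for morphisms $\sigma,\tau,\sigma',\tau'$ and words $x,y$, the set of $k$ such that $\tau\sigma^k(x)=\tau'\sigma'^k(y)$ is the union of a finite set and finitely many arithmetic progressions} (Theorem~\ref{words}). This solves the problem on equality sets of D0L sequences studied by Honkala \cite{Hon1,Hon2}.

\section{Definitions and notations}

\subsection{Generalities}

Alphabets are finite, and positions in words start at $0$. We write $w[a,b)$ for the factor of $w$ at the positions $a\le i<b$, and $\widetilde w$ for the reversal of $w$. The length of the longest common prefix of $w$ and $w'$ is $\lcp(w,w')$. The symbols $C$ and $\kappa$ denote positive constants that may change from line to line.

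\begin{definition}
A \emph{system} is a pair of possibly erasing morphisms $\sigma:{\cal A}^*\to{\cal A}^*$ and $\tau:{\cal A}^*\to{\cal B}^*$. We put $h_k=\tau\sigma^k$. A sequence of words $U_k=h_k(x)$ is an \emph{HD0L sequence}, and a \emph{D0L sequence} if $\tau$ is the identity. An infinite sequence is \emph{morphic} if it equals $\lim h_k(a)$ for a letter $a$ such that $\sigma(a)$ begins with $a$.
\end{definition}

Finitely many HD0L sequences can be generated by one system. Reversals and concatenations of HD0L sequences are HD0L. We ignore finitely many initial values of $k$ throughout.

A \emph{progression} is an infinite arithmetic progression. Restricting $k$ to $i+P{\mathbb N}$ and reindexing amounts to replacing $(\sigma,\tau)$ by $(\sigma^P,\tau\sigma^i)$. A statement holds \emph{piecewise} if all large integers can be split into finitely many progressions on each of which it holds. A set of integers is \emph{ultimately periodic} if it is the union of a finite set and finitely many progressions.

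\begin{remark}\label{diag}
Consider a countable family of functions, each defined on a progression, and a set $S$ of pairs $(k,\delta)$. Suppose that every sequence in $S$ with $k\to\infty$ has infinitely many terms on the graph of one function of the family. Then finitely many graphs contain all pairs of $S$ with $k$ large. Otherwise we could choose an $n$-th pair with $k\ge n$ outside the first $n$ graphs.
\end{remark}

\subsection{Periodicity}

An infinite word is \emph{aperiodic} if it is not ultimately periodic. Two infinite words have a \emph{common tail} if $r[a,\infty)=r'[a',\infty)$ for some $a,a'$. If they are aperiodic, the \emph{offset} $a-a'$ is unique.

\begin{definition}
Let an integer $Q\ge1$ be given. A \emph{break} of a word is a pair of positions $\{i,i+Q\}$ carrying different letters. A word without breaks is \emph{flat}. A \emph{run} is a maximal occurrence of a flat factor of length at least $Q$. A \emph{record} is a run longer than all earlier runs.
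\end{definition}

Each position lies in at most $Q$ runs. Besides the periodicity theorem of Fine and Wilf \cite{FW}, we use three classical results. They can be found, respectively, in \cite[Chapter 2]{EPSW}, \cite[Chapter 8]{BR} and \cite{AL,Gub}.

\begin{theorem}[Skolem--Mahler--Lech]\label{sml}
For every finite set $\Omega\subset{\mathbb C}$ there is an integer $P\ge1$ with the following property. On each residue class modulo $P$, a linear recurrence sequence with characteristic roots in $\Omega$ is ultimately zero or ultimately nonzero.
\end{theorem}

\begin{theorem}[Berstel, Soittola]\label{growth}
The length of an HD0L sequence is piecewise a polynomial in $k$ or asymptotic to $\alpha k^d\lambda^k$, with $\alpha>0$, $d\in{\mathbb N}$ and $\lambda>1$.
\end{theorem}

\begin{theorem}[Albert--Lawrence, Guba]\label{compact}
Every system of word equations in finitely many unknowns has the same solutions in a free monoid as one of its finite subsystems.
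\end{theorem}

\section{Survey of known results}

\subsection{Factors and palindromes}

The following is proved in \cite{Pan}.

\begin{theorem}[Pansiot]
The complexity of an infinite sequence generated by iterating a morphism has order $1$, $n$, $n\log\log n$, $n\log n$ or $n^2$.
\end{theorem}

Devyatov \cite{Dev} showed that the complexity of a morphic sequence is $O(n\log n)$ or $\Theta(n^{1+1/d})$. The palindrome complexity is bounded for primitive morphisms \cite{DZ}. For aperiodic sequences one has $\pal_u(n)<\frac{16}{n}\fac_u(n+\lfloor n/4\rfloor)$ \cite{ABCD}; see \cite{Sha} for another general bound. These bounds do not determine the order of $\pal_u$. The orders $n$ and $\log\log n$ are found in \cite{ABCD} for the morphisms $0\to001$, $1\to1$ and $0\to010$, $1\to11$.

\subsection{Equality sets}

The \emph{equality set} of $(U_k)$ and $(V_k)$ is $\{k: U_k=V_k\}$. Whether it is ultimately periodic for all D0L sequences is stated as an open problem in \cite{Hon1}. The next two cases come from \cite{Hon1,Hon2}.

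\begin{theorem}[Honkala]
The equality set of two D0L sequences is ultimately periodic if it contains a progression, or if the alphabet has two letters.
\end{theorem}

An embedding of the free monoid in $SL_2({\mathbb Z})$ turns the problem into a case of the dynamical Mordell--Lang conjecture. The general result of \cite{BGT} then gives ultimate periodicity up to a set of density zero, which is not enough for counting palindromes.

\begin{remark}
We borrow several ideas. Separating letters by their growth, and normalizing by a power of the morphism, go back to \cite{Pan,Dev}. Theorem~\ref{compact} was linked with iterated morphisms in \cite{CK}. Finding a configuration that recurs at two levels is Durand's method for primitive morphisms \cite{Dur}. Lemma~\ref{occ} is related to the description of the substitutive points of a primitive subshift in \cite{HZ}. Lemma~\ref{twin} is the ``twin'' argument of \cite{ABCD}.
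\end{remark}

\section{Normal systems, rays and cuts}

\begin{lemma}\label{normal}
Let $\phi$ be a morphism from ${\cal B}^*$ to a finite monoid. Every HD0L sequence is piecewise generated by a system with the following properties.
\begin{itemize}
\item[(a)] The morphism $\phi h_k$ does not depend on $k$.
\item[(b)] The morphisms $\sigma$ and $\tau$ are non-erasing.
\item[(c)] For each letter $b$ we have $|h_k(b)|\sim\alpha_bk^d\lambda^k$, with $\alpha_b>0$ and $\lambda\ge1$, and $|h_k(b)|$ is a polynomial if $\lambda=1$. We call $k^d\lambda^k$ the \emph{growth} of $b$.
\item[(d)] The set of letters of $\sigma^k(b)$ does not depend on $k\ge1$. For each growth $g$, neither do the first and the last letter of growth at least $g$ in $\sigma^k(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
There are finitely many possibilities for $\phi h_k$, and each determines $\phi h_{k+1}$. This gives (a). We may let $\phi$ detect the empty word, and deleting the letters with empty image then gives (b). Item (c) is Theorem~\ref{growth}. For (d), take a power of $\sigma$ for which the Boolean incidence matrix is idempotent, as are the maps sending $b$ to the first or last letter of growth at least $g$ in $\sigma(b)$. Each property survives further restriction to progressions.
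\end{proof}

A system satisfying (b)--(d) is called \emph{normal}. A growth is \emph{exponential} if $\lambda>1$, and \emph{polynomial of degree $d$} otherwise. The growth of a word is the largest growth of its letters. By (a), prefixes and suffixes of fixed length of an HD0L sequence are piecewise constant.

Say that $c$ is \emph{lower} than $b$ if $c\neq b$ and $c$ occurs in $\sigma(b)$. A polynomial letter $b$ cannot occur twice in any $\sigma^k(b)$. So, by (d), this relation is a strict order on polynomial letters. Moreover $\sigma(b)$ consists of lower letters and at most one $b$.

\begin{definition}
Let $t$ be a non-empty word in a normal system. The infinite word $r=h_0(t)h_1(t)h_2(t)\cdots$ is a \emph{ray}, and $h_j(t)$ is its $j$-th \emph{block}. The ray is exponential or polynomial according to the growth of $t$. We put $\hat r=t\,\sigma(t)\,\sigma^2(t)\cdots$, so that $h_k(\hat r)$ is $r$ without its first $k$ blocks.
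\end{definition}

Fix a growth $g$. Call a letter \emph{large} if its growth is at least $g$, and \emph{small} otherwise. If $y$ contains a large letter, then by (d) we have $\sigma(y)=wcy'$ and $\sigma(c)=sct$, where $c$ is large and $w,s$ consist of small letters. Hence
\begin{equation}\label{shape}
h_k(y)=h_{k-1}(w)\cdot h_{k-2}(s)\cdots h_0(s)\cdot\tau(c)\cdot h_0(t)\cdots h_{k-2}(t)\cdot h_{k-1}(y').
\end{equation}
If $g$ is exponential, then $t$ contains a large letter, and we obtain:
\begin{itemize}
\item[(A)] The word $h_k(y)$ begins with $G_k\,r[0,\kappa g(k))$, where $r$ is an exponential ray depending only on $c$. The sequence $(G_k)$ is HD0L, and the only exponential growths in its system are those of small letters.
\end{itemize}
Indeed $G_k=h_{k-1}(wc_-)$ for a new letter with $\sigma(c_-)=sc_-$ and $\tau(c_-)=\tau(c)$. The growth of $c_-$ is polynomial or equal to that of $s$.

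Now let $x$ have exponential growth exactly $g(k)=k^d\lambda^k$. The letters $b$ of $\sigma^m(x)$ divide $h_k(x)$ into factors $h_{k-m}(b)$, the \emph{tiles of depth $m$}. Divide all positions by $g(k)$ and let $k\to\infty$. The large tiles become intervals of lengths $\alpha_b\lambda^{-m}$ covering $[0,\lim|h_k(x)|/g(k)]$, and the small tiles become points. We call this the \emph{limit picture}. Taking $m$ large and using (A), we obtain:
\begin{itemize}
\item[(B)] For every $\varepsilon>0$ there is $\kappa>0$ such that, for large $k$, each factor of length $\varepsilon g(k)$ of $h_k(x)$ contains $r[0,\kappa g(k))$ for one of the finitely many rays $r$ of (A).
\end{itemize}

\begin{definition}
A \emph{cut} of an HD0L sequence is a factorization $U_k=U'_kU''_k$ into two HD0L sequences whose systems have no new exponential growth. We identify it with the position $|U'_k|$, a linear recurrence sequence.
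\end{definition}

\begin{lemma}\label{cuts}
Let $U_k=h_k(x)$ in a normal system.
\begin{itemize}
\item[(a)] The boundaries between the images of the letters of $\sigma^m(x)$ are cuts. If $c$ is such a letter and $\sigma(c)=sct$, each fixed position of the middle factor $\tau(c)$ of $h_{k-m}(c)$ is a cut.
\item[(b)] Let a finite automaton read $U_k$ leftwards or rightwards from a cut. Piecewise, either it never accepts, or the position where it first accepts is a cut.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), replace this occurrence of $c$ by $c_-c_+$, where $\sigma(c_-)=sc_-$, $\sigma(c_+)=c_+t$ and $\tau(c_-)\tau(c_+)=\tau(c)$.

For (b), it suffices to read $U_k$ from its beginning. Make the accepting states absorbing, and apply Lemma~\ref{normal}(a) to the transition monoid. Consider the letter of $\sigma^m(x)$ in whose image acceptance happens, together with the state on entering this image. This pair determines, independently of $k$, the corresponding letter of $\sigma^{m+1}(x)$ and its state. So these nested letters follow an ultimately periodic path, and piecewise we are in case (a).
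\end{proof}

Thus, piecewise, a cut can be moved by a constant, or to an end of a run that meets it. Several positions can be located in turn, and the factors between them are then HD0L. The automaton can be told where finitely many boundaries as in (a) lie, by inserting marker letters there and erasing them afterwards.

\section{Exponential rays}

We show that long prefixes of an aperiodic exponential ray occur only at predictable positions.

\begin{lemma}\label{period}
Let $r$ be an aperiodic exponential ray. There is $C$ such that, if $r[a,a')$ has period $\pi$, then $a'\le C(a+\pi)$.
\end{lemma}

\begin{proof}
Let $g$ be the growth of $t$. Some letter $b$ of growth $g$ occurs infinitely often in $\hat r$. Write $\hat r=x_0x_1x_2\cdots$, where $x_1,x_2,\ldots$ begin with $b$. By Theorem~\ref{compact} there is $n$ such that the equations $x_1x_i=x_ix_1$ for $1\le i\le n$ imply those for all $i\geq1$.

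We may assume that $\pi$ is the least period of $r[a,a')$. Take the least $k\ge1$ such that $|h_k(b)|\ge\pi$ and the first $k$ blocks have total length at least $a$. Then $g(k)=O(a+\pi)$. If $a'>C(a+\pi)$ with $C$ large, then $r[a,a')$ contains $h_k(x_1\cdots x_{n+1})$. The words $h_k(x_i)$, $i\ge1$, all begin with the same primitive word of length $\pi$, and its occurrences in $r[a,a')$ are congruent modulo $\pi$. So $h_k(x_1),\ldots,h_k(x_n)$ are powers of this word. Hence all the $h_k(x_i)$ with $i\ge1$ commute with $h_k(x_1)$, and $r$ is ultimately periodic, a contradiction.
\end{proof}

\begin{lemma}\label{forever}
Let $r$ be an aperiodic exponential ray. Let $(\sigma',\tau')$ be a normal system, $h'_j=\tau'\sigma'^j$, and $g$ an exponential growth. Let $y$ be an infinite word whose letters have growth at most $g$, with infinitely many of growth $g$. For every $C$ there is $N$ such that, if $j\ge N$ and $h'_j(y[0,N))$ occurs in $r$ at a position $a\le Cg(j)$, then $r=r[0,a)\,h'_j(y)$.
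\end{lemma}

\begin{proof}
Suppose that there is a counterexample $(j,a)$ for every $N$. Limits and the words ``almost all $N$'' refer to a fixed nonprincipal ultrafilter. Put $r'=r[0,a)h'_j(y)$. Choose $k$ such that the $k$-th block of $r$ has length $\Theta(g(j))$.

From positions $O(g(j))$ on, $r$ is tiled by the images under $h_k$ of the letters of $\hat r$, and $r'$ by the images under $h'_j$ of the letters of $y$. Divide positions by $g(j)$. In the limit, the letters of maximal growth in $\hat r$ and in $y$ give two tilings of half-lines by intervals with finitely many positive lengths. The other letters give points. The first difference between $r$ and $r'$ goes to infinity.

It suffices to find decompositions
$$\hat r=z_0\,b\,z_1\,b\,z_2\cdots,\qquad y=z'_0\,b'z'_1\,b'z'_2\cdots,$$
independent of $N$, and factorizations $h_k(b)=b_-b_+$ and $h'_j(b')=b'_-b'_+$, with the following property: for each $i$ and almost all $N$, the splitting points of the $i$-th displayed $b$ and $b'$ are at the same position. Indeed, each equation
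$$b_+z_i\,b_-=b'_+z'_i\,b'_-\qquad(i\ge1)$$
then holds for almost all $N$, the letters being replaced by their images. There are finitely many unknowns, so by Theorem~\ref{compact} all these equations hold simultaneously for almost all $N$. Then $r=r'$, a contradiction.

There are $\eta>0$ and letters $b,b'$ such that infinitely many pairs of tiles of types $b,b'$ overlap in length at least $\eta$ in the limit. Let $\delta_i(N)$ be the difference between the starting positions in the $i$-th pair. If infinitely many of the functions $\delta_i$ agree almost everywhere with one of them, we are done.

Otherwise we may assume that any two $\delta_i$ differ almost everywhere, and that the numbers $\lim\delta_i/g(j)$ converge as $i\to\infty$. Then one factor of $h_k(b)$, of length $\eta g(j)/2$, lies in the $i$-th overlap for every large $i$. It occurs in $h'_j(b')$ at distinct positions that are arbitrarily close on the scale $g(j)$, so its least period is $o(g(j))$. By (B) it contains a prefix of length $\kappa g(j)$ of an exponential ray. By Lemma~\ref{period} this ray is ultimately periodic, say with period $Q$. So $h_k(b)$ contains a flat factor of length $\kappa g(j)$.

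For each late occurrence of $b$ in $\hat r$, extend this flat factor to a run of $r$, and consider the position that follows the run. By Lemma~\ref{period} it is $O(g(j))$. So for almost all $N$ it lies in a fixed tile of each tiling. In such a tile, it is among the first $Q$ positions, or it follows the first run of the tile, or it follows a run of length at least $\kappa g(j)$. Each tile has boundedly many such positions; number them from left to right. Infinitely many occurrences of $b$ give, for almost all $N$, the same pair of tile types and the same pair of numbers. These provide the required decompositions.
\end{proof}

\begin{lemma}\label{tails}
Let $r,r'$ be exponential rays, with $r$ aperiodic. There is $C$ such that, if $r[a,a+n)=r'[a',a'+n)$ and $n\ge C(a+a'+1)$, then $r[a,\infty)=r'[a',\infty)$.
\end{lemma}

\begin{proof}
Let $n_j=\Theta(g(j))$ be the position of the $j$-th block of $r'$. Apply Lemma~\ref{forever} to $y=\hat r'$, for positions at most $2n_j$. Take the least $j\ge N$ with $n_j\ge\max(a,a')$. Then $n_j+|h'_j(y[0,N))|=O(a+a'+1)$. So, if $C$ is large, $h'_j(y[0,N))$ occurs in $r$ at the position $n_j+a-a'\le2n_j$.
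\end{proof}

For an exponential growth $g$, a \emph{$g$-sequence} is an integer linear recurrence sequence $D$, defined on a progression, such that $D(k)/g(k)$ converges. Cuts of a sequence of growth $g$ are piecewise $g$-sequences.

\begin{lemma}\label{occ}
Let $b$ be a letter of exponential growth $g$, let $r$ be an aperiodic exponential ray, and let $\varepsilon>0$. There is a finite set $\cal D$ of $g$-sequences such that, for large $k$, every position at which $r[0,\varepsilon g(k))$ occurs in $h_k(b)$ is $D(k)$ for some $D\in\cal D$.
\end{lemma}

\begin{proof}
Let $\delta_k$ be such a position for infinitely many $k$. By Remark~\ref{diag} it suffices to show that $\delta_k$ agrees infinitely often with a $g$-sequence. We may assume that $\delta_k/g(k)\to\theta$.

In the limit picture, let $T_m$ be the large tile of depth $m$ that contains $\theta$, not as its right end. Let $Y_m$ be the suffix of $\sigma^m(b)$ after the letter of $T_m$. Then $Y_{m+1}=s_m\sigma(Y_m)$, where $s_m$ is a suffix of the image of the letter of $T_m$. We construct an infinite word $y$ with infinitely many large letters, such that each prefix of $y$ occurs in $\sigma^m(b)$ at the right end of $T_m$ for arbitrarily large $m$.

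\begin{itemize}
\item Suppose that, for arbitrarily large $n$, some $s_m,\ldots,s_{m+n-1}$ contain no large letter. Then $T_m$ and $T_{m+n}$ have the same right end. For large $n$ this end is less than $\theta+\varepsilon$, so $Y_m$ contains a large letter. As in (\ref{shape}), $\sigma^n(Y_m)$ begins with small letters followed by $c\,t\,\sigma(t)\cdots\sigma^{n-2}(t)$. For a letter $c$ that appears for infinitely many $n$, put $y=c\,t\,\sigma(t)\cdots$. Note that $\sigma(y)=sy$.

\item Otherwise there is $R$ such that one of any $R$ consecutive words $s_m$ contains a large letter. Along a subsequence of $m$, for each $i\ge1$, the word $s_{m-i}$ and the letter of $T_{m-i}$ are ultimately constant, say $s^{(i)}$ and $b^{(i)}$. Put
$$Z_n=s^{(1)}\sigma(s^{(2)})\cdots\sigma^{n-1}(s^{(n)}),\qquad y=\lim Z_n.$$
Note that $Z_n$ is a suffix of $\sigma^n(b^{(n)})$.
\end{itemize}

The right end of $T_m$ lies in $(\theta,\theta+C\lambda^{-m}]$. Take $N$ from Lemma~\ref{forever} for the constant $C+1$. Fix $m$ so large that the occurrence of $y[0,N)$ ends before $\theta+\varepsilon$, and let $q(k)$ be the position of its image in $h_k(b)$. With $j=k-m$ and $a_j=q(k)-\delta_k$, Lemma~\ref{forever} gives
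$$r=r[0,a_j)\,h_j(y)$$
for all $j$ in an infinite set $J$.

We claim that one of $\sigma^j(y)$, $\sigma^{j'}(y)$ is a suffix of the other for some $j<j'$. This is clear in the first case. In the second case, fix a large number $S$ of elements $j\in J$, and let $l\to\infty$. The word $h_j(Z_{l-j})$ is a suffix of $h_l(b^{(l-j)})$. Its length is between $\kappa g(l)$ and $Cg(l)$, with constants independent of $j$. It equals $r[a_j,E_j)$ for some $E_j$.

Two of our elements $j<j'$ have $b^{(l-j)}=b^{(l-j')}$ and $|E_j-E_{j'}|\le Cg(l)/S$. If $E_j\ne E_{j'}$, then $r$ has period $|E_j-E_{j'}|$ from a bounded position up to $\kappa g(l)$. For large $S$ this contradicts Lemma~\ref{period}. So $E_j=E_{j'}$. Thus $\sigma^j(Z_{l-j})$ and $\sigma^{j'}(Z_{l-j'})$ are suffixes of the same word, and their lengths differ by at most $|a_j-a_{j'}|$. The same pair and the same difference occur for infinitely many $l$, which proves the claim.

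Put $P=j'-j$. Choose $j_0\ge j$ in $J$ whose class modulo $P$ meets $J$ infinitely often, and put $y_0=\sigma^{j_0}(y)$. For some word $z$ we have $y_0=z\sigma^P(y_0)$ or $\sigma^P(y_0)=zy_0$. By uniqueness of offsets,
$$a_{j_0+nP}=a_{j_0}\pm\sum_{i<n}|h_{iP}(z)|\qquad\text{whenever }j_0+nP\in J,$$
with a fixed sign. Hence $\delta_k=q(k)-a_{k-m}$ agrees infinitely often with a $g$-sequence.
\end{proof}

\begin{lemma}\label{marks}
Let $g$ be exponential and the largest growth of a normal system. Let $Q$ be a common period of the ultimately periodic rays among those of (A). For every $\varepsilon>0$ there is a finite set $\cal D$ of $g$-sequences with the following property for large $j$.

Suppose that two words tiled by images of letters under $h_j$ agree on an interval $I$, that this common factor is not flat, and that a subinterval of length $\varepsilon g(j)$ lies within one tile of each word. Then there is a position in $I$ that lies, in each of the two words, either in a small tile, or at a distance $D(j)$, with $D\in\cal D$, from the beginning of its tile.
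\end{lemma}

\begin{proof}
By (B), the subinterval contains $r[0,\kappa g(j))$ for one of the rays of (A). If $r$ is aperiodic, take the position of this occurrence and use Lemma~\ref{occ}.

Otherwise the subinterval contains a flat factor of length $\kappa g(j)/2$. Extend it maximally within $I$. As $I$ is not flat, some position of $I$ is adjacent to this extension, say on its right. In a large tile, this position is among the first $Q$, or follows the first run, or follows a run of length at least $\kappa g(j)/2$. Such a long run contains in its middle half a tile boundary of bounded depth. By Lemma~\ref{cuts}, all these positions are piecewise given by finitely many cuts.
\end{proof}

\section{A Skolem--Mahler--Lech theorem for words}

\begin{theorem}\label{words}
The equality set of two HD0L sequences is ultimately periodic. In particular, so is the set of $k$ for which the $k$-th term of an HD0L sequence is a palindrome.
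\end{theorem}

\begin{proof}
The idea is to look at the first difference between the two words. Either it can be moved to a slower pair of sequences, or the tiles around it repeat at two depths, and then it can be pumped.

By Theorem~\ref{sml} and Lemma~\ref{normal} we may assume that $U_k=h_k(x)$ and $V_k=h_k(y)$ in a normal system, with $|U_k|=|V_k|>0$ for all $k$. Let $g$ be the growth of $x$, and discard the letters of larger growth. We use induction on the number of exponential growths in the system.

\medskip\noindent\emph{The polynomial case.}
Let $\binom zw$ count the occurrences of $w$ as a scattered subword of $z$. We claim that there is $k_0$, independent of $w$, such that each $\binom{h_k(b)}{w}$ is a polynomial in $k$ for $k\ge k_0$. If $b$ does not occur in $\sigma(b)$, this number is a polynomial expression in such numbers for lower letters, at the index $k-1$. If $\sigma(b)=sbt$, then $\binom{h_k(b)}w-\binom{h_{k-1}(b)}w$ is a polynomial expression in such numbers for lower letters, and for $b$ with shorter words, at the index $k-1$. The claim follows by induction on $b$ and then on $|w|$, and the second induction does not increase $k_0$.

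If $U_l\ne V_l$ for some $l\ge k_0$, take $w=U_l$. The polynomial $\binom{U_k}w-\binom{V_k}w$ is nonzero, so the equality set is finite.

\medskip\noindent\emph{The exponential case.}
Let $K=\{k:U_k\ne V_k\}$, which we may assume infinite. Fix a nonprincipal ultrafilter containing $K$. We show that some progression contained in $K$ belongs to the ultrafilter. This is enough: if $K$ were not ultimately periodic, some nonprincipal ultrafilter would contain $K$ and the complements of all progressions contained in $K$.

We may restrict freely to progressions in the ultrafilter. So whatever holds piecewise may be assumed, and by Theorem~\ref{sml} two recurrence sequences that agree for almost all $k$ may be assumed equal. Put
$$p_k=\lcp(U_k,V_k),\qquad\theta=\lim p_k/g(k).$$

\medskip\noindent\emph{Step 1. It suffices to find a common cut $q(k)$ of both sequences such that $q(k)/g(k)\to\theta$ and $q(k)\le p_k$ for almost all $k$.}

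Replace $U_k$ and $V_k$ by their suffixes after this cut. If these have growth less than $g$, the induction hypothesis applies. Otherwise, by (A), they begin with $G_k\,r[0,\kappa g(k))$ and $G'_k\,r'[0,\kappa g(k))$. Their first difference is at $o(g(k))$, so $G_kr\ne G'_kr'$ for almost all $k$. On the other hand, for large $k$, $U_k=V_k$ implies $G_kr=G'_kr'$. This follows from Lemma~\ref{tails} if one ray is aperiodic, and is clear otherwise.

It remains to see that $\{k:G_kr=G'_kr'\}$ is ultimately periodic. If this set is not empty, we can move fixed prefixes of $r,r'$ into $G_k,G'_k$ so that $r=r'$, and so that $r$ is aperiodic or equals $zzz\cdots$ with $z$ primitive. In the first case the equation means $G_k=G'_k$. In the second it means that $G_k$ and $G'_k$ become equal when their longest suffixes in $z^*$ are removed, and these removals are cuts. In both cases the induction hypothesis applies.

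This settles the case $\theta=0$. From now on $\theta>0$.

\medskip\noindent\emph{Step 2. Suppose that there are $Q$ and $\theta'<\theta$ such that, for each $\theta''\in(\theta',\theta)$, the factor $U_k[\theta'g(k),\theta''g(k))$ is flat for almost all $k$.}

In each of $U_k$ and $V_k$, choose a tile boundary with limit in $(\theta',\theta)$, and take the longest flat factor that starts there. These factors end at cuts $q(k)$ and $q'(k)$ whose limits are at least $\theta$. So they overlap in at least $Q$ letters for all large $k$, and $U_k=V_k$ forces $q(k)=q'(k)$. By Theorem~\ref{sml}, either we are done or we may assume $q=q'$. Then for almost all $k$ the words agree up to $q(k)$, and Step 1 applies.

From now on we exclude this situation, and take $Q$ as in Lemma~\ref{marks}. For every $\theta'<\theta$, the factor $U_k[\theta'g(k),p_k)$ is then not flat, for almost all $k$.

\medskip\noindent\emph{Step 3. For every $C$ there is a finite set $F$ such that $\lambda^m(\xi-\xi')\in F$ whenever $m$ is large and $\xi,\xi'$ are endpoints of tiles of depth $m$, in either limit picture, within $C\lambda^{-m}$ of $\theta$.}

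The interval $[\theta-\lambda^{-m},\theta]$ contains boundedly many endpoints of depth $m$. So Lemma~\ref{marks} applies with $j=k-m$, with $I=[(\theta-\lambda^{-m})g(k),p_k)$, and with $\varepsilon$ independent of $m$. It gives a point of $[\theta-\lambda^{-m},\theta]$ whose distance to some endpoint, multiplied by $\lambda^m$, lies in a fixed finite set, for each of the two pictures. The assertion follows because the tile lengths $\alpha_b\lambda^{-m}$ involve finitely many positive numbers $\alpha_b$.

Let $T_m$ and $T'_m$ be the large tiles of depth $m$ in the two pictures that contain $\theta$, not as their left end. Let $a_m$ and $a'_m$ be their left ends.

\medskip\noindent\emph{Step 4. Suppose that $\theta$ is an endpoint of a tile in one of the pictures.}

Then it is so at all later depths. By Step 3, $\lambda^m(\theta-a_m)$ and $\lambda^m(\theta-a'_m)$ take finitely many values. The letter of $T_m$ and the number $\lambda^m(\theta-a_m)$ determine the place of $T_{m+1}$ in $T_m$. So the nested tiles $T_m$ follow an ultimately periodic path, and so do the $T'_m$.

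After restriction to a progression, some $T_m$ has a letter $c$ with $\sigma(c)=sct$, and the path always continues through this occurrence of $c$. Since $a_m<\theta$, the word $s$ contains a large letter. Let $q(k)$ be the cut just before the middle factor $\tau(c)$. Then $q(k)/g(k)\to\theta$. Read leftwards from $q(k)$, the word $U_k$ shows a prefix of length $\kappa g(k)$ of an exponential ray $r$ of the reversed system. This ray is aperiodic, since we excluded Step 2. Define $q'(k)$ and $r'$ in the same way for $V_k$.

The numbers $p_k$, $q(k)$, $q'(k)$ differ by $o(g(k))$, and the words agree before $p_k$. By Lemma~\ref{tails} and uniqueness of offsets, there are constants $a,a'$ with $r[a,\infty)=r'[a',\infty)$ and $q(k)-a=q'(k)-a'$ for almost all $k$. The words then agree up to this common cut, and Step 1 applies.

\medskip\noindent\emph{Step 5. Suppose that $\theta$ is interior to all the $T_m$ and $T'_m$.}

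For each $m$ and almost all $k$, the position $p_k$ lies in the two corresponding tiles of $U_k$ and $V_k$. The numbers $\max(a_m,a'_m)<\theta$ tend to $\theta$, so they increase strictly infinitely often. By Step 3 each increase is at least $\kappa\lambda^{-m}$. Hence $\theta-\max(a_m,a'_m)\ge\kappa\lambda^{-m}$ for infinitely many $m$.

For these $m$, apply Lemma~\ref{marks} to the part of the intersection of the two tiles that precedes $p_k$. Let $\Delta_m(k)$ be the position of the tile of $V_k$ minus that of the tile of $U_k$. We obtain
\begin{equation}\label{offset}
\Delta_m(k)=E(k-m)
\end{equation}
for almost all $k$, where $E$ belongs to a finite set of recurrence sequences independent of $m$. (Extend them by zero outside their progressions.) The characteristic roots of $\Delta_m$ are eigenvalues of the incidence matrix of $\sigma$. By Theorem~\ref{sml} there is therefore $P_0$, independent of $m$, such that (\ref{offset}) holds for all large $k$ in the class $k_0$ modulo $P_0$ that belongs to the ultrafilter.

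Choose two such depths $m$ and $m+P$, with $P_0$ dividing $P$, that have the same $E$ and the same pair of letters $b,b'$. Write $\sigma^P(b)=zb\cdots$ and $\sigma^P(b')=z'b'\cdots$, the displayed letters being those of $T_{m+P}$ and $T'_{m+P}$. Subtracting the two identities (\ref{offset}) gives
\begin{equation}\label{pump}
E(j)=E(j+P)+|h_j(z')|-|h_j(z)|
\end{equation}
for all large $j\equiv k_0-m\pmod{P_0}$.

Call $j$ \emph{bad} if $h_j(b)$, placed at $0$, and $h_j(b')$, placed at $E(j)$, disagree at some common position. By (\ref{pump}), the configuration for $j+P$ contains a translate of that for $j$. So if a large $j$ in this class is bad, then $j+P$ is bad. For almost all $k$, the integer $k-m$ is bad. Take one large such $k$ whose class modulo $P$ belongs to the ultrafilter. Then (\ref{offset}) gives $U_{k+nP}\ne V_{k+nP}$ for all $n\ge0$.
\end{proof}

\begin{remark}
Every integer linear recurrence sequence is the difference of the lengths of two HD0L sequences. So the case of a one-letter alphabet $\cal B$ is the classical theorem for integer sequences. Our proof uses that theorem, and gives no bound for the finite part of the equality set.
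\end{remark}

\section{Polynomial rays}

The counting of palindromes needs a finer comparison of words of polynomial growth. Here records serve as landmarks.

\begin{lemma}\label{runs}
Let $r$ be an aperiodic ray and $Q\ge1$.
\begin{itemize}
\item[(a)] The number of blocks met by a run is bounded.
\item[(b)] For $j\ge2$, all but boundedly many of the runs that meet block $j$ also occur as runs inside block $j-1$ and inside block $j+1$.
\item[(c)] Let $r$ be polynomial and $Q$ a multiple of a suitable integer. Then there are infinitely many records. Piecewise in $j$, the number of records ending in block $j$ is constant, and their ends are cuts of this block. Piecewise in $i$, the length $\rho_i$ of the $i$-th record is a polynomial, and the factor $X_i$ between the ends of records $i$ and $i+1$ is HD0L.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Restricting to a progression drops some blocks and groups the others. So we may assume that blocks have length at least $Q$ and, by Lemma~\ref{normal}(a), that $h_j(t\,\sigma(t))$ is flat for all $j$ or for none. In the first case $r$ would be ultimately periodic.

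(b) Call a run \emph{ordinary} if it lies, with its two neighboring letters, in a factor $h_{j-2}(b)$ of block $j$, where $b$ is a letter of $\sigma^2(t)$. Only boundedly many runs meeting the block are not ordinary. The letter $b$ also occurs in $\sigma(t)$ and $\sigma^3(t)$, so $h_{j-2}(b)$ occurs in blocks $j-1$ and $j+1$.

(c) As $r$ is aperiodic, $\sigma(t)$ contains letters of unbounded growth. A lowest one satisfies $\sigma(c)=sct'$, where $st'$ is a non-empty word of bounded growth. So $r$ contains arbitrarily high powers of some word. If $Q$ is a multiple of its length, there are infinitely many records.

Ordinary runs are not records. By (a) and Lemma~\ref{cuts}, the other runs form finitely many families, each indexed by $j$ in a progression, whose ends are cuts and whose lengths are polynomials. These polynomials are ultimately nondecreasing. So whether a member of a family is a record is decided by comparing its length with a constant and with the last earlier member of each family. The outcome is piecewise constant. The assertions now follow from Lemma~\ref{cuts} and the comments after it.
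\end{proof}

A sequence of occurrences in a ray is called \emph{long} if the number of whole blocks that they cover tends to infinity.

\begin{lemma}\label{rigid}
Let $r$ and $r'$ be rays, with $r$ aperiodic, and let words $W_n$ have long occurrences in $r$.
\begin{itemize}
\item[(a)] Suppose that the $W_n$ also have long occurrences in $r'$. Then the rays are both exponential or both polynomial, and they have a common tail. For large $n$, the positions of the two occurrences differ by its offset.
\item[(b)] If $r'$ is polynomial, the $\widetilde{W}_n$ do not have long occurrences in $r'$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the $W_n$ or their reversals have long occurrences in $r'$. By Lemma~\ref{runs}(a), $r'$ is aperiodic. If both rays are exponential, (a) is Lemma~\ref{tails}. So by symmetry we may assume that $r$ is polynomial. Choose $Q$ suitable for the polynomial rays among $r,r'$.

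The blocks of $r$ met by $W_n$ have length $o(|W_n|)$. So every factor of $W_n$ of length $\kappa|W_n|$ contains a number of records of $r$ that tends to infinity. Suppose that $r'$ is exponential. Its last whole block but one in the occurrence has length at least $\kappa|W_n|$. The records of $r$ in this block have no copies in the adjacent block that lies to their left in $W_n$. This contradicts Lemma~\ref{runs}(b). So $r'$ is polynomial.

In case (b), a record of $r$ in the last third of $W_n$ and a record of $r'$ in the first third would each be longer than the other.

In case (a), the first half of $W_n$ contains records of both rays. So the records inside the second half are determined by $W_n$, and are the same for both rays. Hence
$$\rho_{i+\nu}=\rho'_{i'+\nu},\qquad X_{i+\nu}=X'_{i'+\nu}\qquad(0\le\nu\le N),$$
where $i,i',N$ tend to infinity with $n$. The sequences $\rho,\rho'$ are piecewise polynomial, so for large $n$ the first equality holds for all $\nu\ge0$. They are strictly increasing, so $i'-i$ is ultimately a constant $l$. By Theorem~\ref{words} the set $\{i:X_i=X'_{i+l}\}$ is ultimately periodic. It contains arbitrarily long intervals, hence all large $i$. This proves (a).
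\end{proof}

\begin{definition}
An \emph{arm} is a sequence of infinite words $Z_k=M_kr$, where $(M_k)$ is an HD0L sequence of polynomial growth and $r$ is an exponential ray. Its \emph{cuts} are those of $M_k\,r[0,N)$ for fixed $N$.
\end{definition}

The cuts of an arm are piecewise polynomials, and what follows a cut is again an arm. Let $q$ be a cut and $e\in{\mathbb N}$. Apply (\ref{shape}) to what follows $q$, the large letters being those of degree greater than $e$. According as there is no large letter, or $s$ is empty or of degree less than $e$, or $s$ has degree $e$, we find piecewise a cut at $q+O(k^e)$ followed by
\begin{itemize}
\item the ray $r$ (or a fixed tail of it), or
\item the first $k-1$ blocks of a polynomial ray, ending at a cut, or
\item the reversal of the first $k-1$ blocks of a polynomial ray whose blocks have degree $e$.
\end{itemize}
We call this factor the \emph{$e$-segment after $q$}. It is \emph{forward} in the first two cases and \emph{backward} in the third. Its length is at least $\kappa k^{e+1}$. If $k^e=o(n)$ and $n=o(k^{e+1})$, its first $n$ letters correspond to long occurrences in its ray, even after $o(n)$ initial letters are removed.

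\begin{lemma}\label{visible}
Let $(Z_k)$ be an arm. Piecewise, there is an infinite word $\omega$ such that either $Z_k=\omega$ for all $k$, or $\lcp(Z_k,\omega)=q(k)+O(k^{d-1})$ for a cut $q$ of degree $d\ge1$.
\end{lemma}

\begin{proof}
Piecewise, $Z_k$ begins with a fixed word followed by a $0$-segment, and converges to some $\omega$. If this segment is $r$, then $Z_k=\omega$.

Suppose that $\omega$ is ultimately periodic. It has finitely many suffixes, so any first difference with $Z_k$ lies in $M_kr[0,N)$ for a fixed $N$. It is located by a finite automaton, and Lemma~\ref{cuts} applies.

Otherwise the segment consists of the first $k-1$ blocks of an aperiodic polynomial ray $r_1$, and it ends at a cut $q$ of some degree $d\geq1$. Suppose that $(\lcp(Z_k,\omega)-q(k))/k^{d-1}$ tends to infinity along a subsequence. Then a beginning of the $(d-1)$-segment after $q$ is long both in its own ray and in $r_1$. By Lemma~\ref{rigid} this segment is forward, and its position in $r_1$ is ultimately constant. But this position has order $k^d$, a contradiction.
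\end{proof}

\begin{lemma}\label{jump}
Let $(Z_k)$ and $(Z'_k)$ be arms with cuts $q$ and $q'$ such that $q-q'=O(k^e)$. If $(\lcp(Z_k,Z'_k)-q(k))/k^e$ is not bounded above, then $\lcp(Z_k,Z'_k)\ge q(k)+\kappa k^{e+1}$ on some progression.
\end{lemma}

\begin{proof}
Take an infinite set $K$ along which the quotient tends to infinity, within a progression where the $e$-segments after $q$ and $q'$ are defined. For $k\in K$, these segments agree on an interval that is long in both rays. We choose new cuts as follows.
\begin{itemize}
\item If one ray is ultimately periodic, so is the other, by Lemma~\ref{runs}(a). Let $Q$ be a common period. In each arm, one run covers the segment up to boundedly many letters. Cut $Q$ letters after the beginning of this run.
\item Otherwise, by Lemma~\ref{rigid}, the segments have the same direction, and their rays have a common tail that is aligned for large $k\in K$. If the segments are forward, cut at the beginning of the common tail.
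\item If they are backward, cut at the end of a record common to both rays, within $O(k^e)$ of $q$. It lies in blocks $k-O(1)$ of both rays. By Lemma~\ref{runs}(c), it is given by two fixed cuts for infinitely many $k\in K$. Their positions in the rays are polynomials, so they differ by the offset for all $k$ in a progression.
\end{itemize}
In each case the prefixes before the new cuts are equal for infinitely many $k$. Whenever they are equal and $k$ is large, the arms agree up to $q(k)+\kappa k^{e+1}$. Theorem~\ref{words} gives the required progression.
\end{proof}

\section{The palindrome complexity of morphic sequences}

One more lemma is needed.

\begin{lemma}\label{twin}
A word of length at most $2n$ contains at most $8$ distinct palindromes of length $n$.
\end{lemma}

\begin{proof}
Split the starting positions into four groups of diameter at most $n/4$. Let $\pi$ be the least period of the first palindrome in a group, and let another start $h$ positions later. Composing the two reflections shows that their union has period $2h\le n/2$. By the theorem of Fine and Wilf, $\pi$ divides $2h$, so the union has period $\pi$. The second palindrome is thus determined by $h\bmod\pi$, which is $0$ or $\pi/2$.
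\end{proof}

\begin{theorem}\label{main}
Let $u$ be a morphic sequence, and let $n$ run through the integers of a given parity. Then either $\pal_u(n)=0$ for all large $n$, or $\pal_u(n)=\Theta(\varphi(n))$, where $\varphi(n)$ is one of
$$1,\qquad\log\log n,\qquad\log n,\qquad n^{1/d}\quad(d=1,2,3,\ldots).$$
\end{theorem}

\begin{proof}
We cover the palindromic factors by finitely many families. Each family has either $O(1)$ members of length $n$, or $O(\varphi(n))$ members for a function $\varphi$ in the list such that $\pal_u(n)\ge\kappa\varphi(n)$ for all large $n$ of the given parity. This suffices, because $\pal_u(n+2)>0$ implies $\pal_u(n)>0$.

By Lemma~\ref{normal}, the factors of $u$ are the factors of the words $h_k(b)$ for a normal system. For a factor of large length $n$, take a word $h_{k+1}(b)$ containing it with $k$ minimal. The factor crosses the \emph{junction} of $h_k(x)\cdot h_k(y)$ for some factorization $\sigma(b)=xy$ into non-empty words. We fix this factorization, and we split the values of $k$ into progressions whenever convenient.

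Let $g_1<\cdots<g_p$ be the exponential growths of the system, and let $L$ be a large constant. There are $O(1)$ values of $k$ with $n/L\le g_i(k)\le Ln$ for some $i$. By Lemma~\ref{twin} they give $O(1)$ palindromes. The other values lie in the ranges
$$I_i(n)=\{k:\ g_i(k)<n/L,\ \ g_{i+1}(k)>Ln\}\qquad(0\le i\le p),$$
where conditions on $g_0$ and $g_{p+1}$ are omitted.

Fix $i$, and apply (A) with $g=g_{i+1}$ on both sides of the junction. This gives two-sided words
$$w_k=\widetilde\ell\,M_k\,r,$$
where $\ell,r$ are exponential rays and $(M_k)$ is an HD0L sequence containing the junction. If $x$ or $y$ has no large letter, we put its whole image in $M_k$, and take $\ell=\$\$\$\cdots$ or $r=\#\#\#\cdots$ with new letters. We have $|M_k|=O(g_i(k))$ if $i\ge1$, and $M_k$ has polynomial growth if $i=0$. For $k\in I_i(n)$, the part of $w_k$ within distance $n$ of $M_k$ is a factor of $u$, apart from the new letters. A palindrome of $w_k$ that contains a new letter is a power of it, and we ignore these.

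\medskip\noindent\emph{Step 1. For fixed $\varepsilon>0$, only $O(1)$ of our palindromes have their center at distance at least $\varepsilon n$ from $M_k$.}

Suppose that the center lies in $r$, at distance $D$ from its beginning. The palindrome is determined by its right half, a factor of $r$. If $r$ is ultimately periodic, this leaves $O(1)$ possibilities, even without the bound on $D$. Otherwise note that $r[0,2D)$ is a palindrome and $2D\le n$. Palindromic prefixes of lengths $l<l'$ give $r[0,l')$ the period $l'-l$, so $l'\le C(l'-l)$ by Lemma~\ref{period}. Hence there are $O(1)$ values of $D\ge\varepsilon n$.

\medskip\noindent\emph{Step 2. The case $i\ge1$.}

Choose $\varepsilon$ small in terms of $\ell$ and $r$, and then $L$ so large that $|M_k|\le\varepsilon n$ on $I_i(n)$. For $i=p$ there is nothing to count. For $i<p$, the equation $k^d\lambda^k=n$ gives $k\log\lambda=\log n-d\log\log n+O(1)$. So $I_i(n)$ is an interval of length $\Theta(\log n)$ or $\Theta(\log\log n)$. Consider the palindromes with center within $\varepsilon n$ of $M_k$.

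Suppose first that $\ell$ or $r$ is aperiodic. Such a palindrome gives a common factor of $\ell$ and $r$ of length $n/4$, at positions at most $3\varepsilon n$. By Lemma~\ref{tails} the rays have a common tail, which the reflection aligns. Moving fixed prefixes into $M_k$, we may assume $\ell=r$. By uniqueness of offsets, $M_k$ is a palindrome and our palindrome has the same center. Conversely, if $M_k$ is a palindrome of the parity of $n$, so is the central factor of $w_k$ of length $n$. This factor determines $|M_k|$, since otherwise $r[0,n/4)$ would have a period at most $\varepsilon n$, against Lemma~\ref{period}.

Suppose next that both rays are ultimately periodic, with common period $Q$. The flat words $w_k$ give $O(1)$ palindromes. For the others, replace $M_k$ by the shortest factor of $w_k$ containing all its breaks, which is piecewise HD0L by Lemma~\ref{cuts}. Our palindrome contains this factor, and the reflection permutes the breaks. So again $M_k$ is a palindrome with the same center, and is determined by our palindrome. Conversely, if $M_k$ is a palindrome, then $w_k$ is symmetric about its center.

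In both situations Theorem~\ref{words} shows that, piecewise, $M_k$ is a palindrome of the parity of $n$ for all $k$ or for none. Piecewise, also, $M_k$ is constant or $|M_k|$ is strictly increasing. Each progression therefore gives either $O(1)$ or $\Theta(|I_i(n)|)$ palindromic factors of $u$.

In the remaining steps $i=0$.

\medskip\noindent\emph{Step 3. Apart from $O(1)$ palindromes, the center is at bounded distance from $M_k$.}

By Step 1, it suffices to exclude a sequence of palindromes centered in an aperiodic $r$, at distances $D\to\infty$ with $D=o(n)$. Here $k\to\infty$, because $g_1(k)>Ln$. By reflection, $r[2D,2D+n/4)$ is a prefix of the arm $\widetilde{M}_k\ell$. Along a subsequence we can choose $n'\le n/4$ with $D=o(n')$, such that either $|M_k|=o(n')$, or $k^e=o(n')$ and $n'=o(k^{e+1})$ for some $e$. The first $n'$ letters of the arm then consist of $o(n')$ letters and the beginning of a segment. This beginning is long both in its own ray and in $r$. By Lemma~\ref{rigid} the segment is forward and exponential. So it is $\ell$, and $2D+|M_k|$ is ultimately constant, a contradiction.

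\medskip\noindent\emph{Step 4. Apart from $O(1)$ palindromes, the centers form finitely many families, and for each family the two halves of $w_k$, read from the center, are arms.}

Write $M_k=h_k(w)$ in a normal polynomial system, with the junction between two letters of $w$. Each letter with $\sigma(c)=sct$ gives a ray from $t$ and a ray of the reversed system from $s$, when these words are non-empty. Let $Q$ be a common period of those among these rays that are ultimately periodic.

There are $O(1)$ flat palindromes of length $n$. The breaks of any other palindrome are symmetric. So its center is the midpoint of a break $\beta$, or lies halfway between a break $\beta$ and the preceding one. By Step 3, after adding fixed words to both ends of $M_k$, we may assume that these breaks lie in $M_k$.

We claim that $\beta$ is given by finitely many cuts, each defined on a progression. By Remark~\ref{diag}, we consider a sequence of such palindromes with $k\to\infty$, and we may pass to subsequences. Choose a lowest letter $c$ such that, along a subsequence, $\beta$ begins in the image of a fixed occurrence of $c$ in some $\sigma^m(w)$. By minimality $\sigma(c)=sct$, so this image is
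$$h_{k-m-1}(s)\cdots h_0(s)\,\tau(c)\,h_0(t)\cdots h_{k-m-1}(t).$$
If $\beta$ is at bounded distance from $\tau(c)$ infinitely often, Lemma~\ref{cuts} applies. Otherwise, say, $\beta$ begins in $h_j(t)$, where $j\to\infty$ and, by minimality, $k-j\to\infty$. The ray of $t$ is then aperiodic, by the choice of $Q$. By Lemma~\ref{runs}(a) the center is within boundedly many blocks of $\beta$. The palindrome reaches the junction. So it has a central factor that lies in $h_0(t)\cdots h_{k-m-1}(t)$ and touches one of its ends. These factors are long palindromic occurrences in a polynomial ray, against Lemma~\ref{rigid}(b). The claim follows.

The preceding break is piecewise a cut too. Between the center and these cuts, $w_k$ is flat and of polynomial length. Such a word is piecewise HD0L. Indeed, a positive integer-valued polynomial satisfies $f(k_0+k)=\sum a_i\binom ki$ with $a_i\in{\mathbb N}$ when $k_0$ is large, and the rules $b_0\to b_0$, $b_i\to b_ib_{i-1}$ produce $\binom ki$ copies of $b_0$ from $b_i$ in $k$ steps. Hence both halves are piecewise arms.

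\medskip\noindent\emph{Step 5. Counting one family of centers.}

Let $Z_k,Z'_k$ be the two halves, each including the central letter if $n$ is odd. Put $n'=\lceil n/2\rceil$ and $\mu(k)=\lcp(Z_k,Z'_k)$. We have to count the words $Z_k[0,n')$ with $\mu(k)\ge n'$.

Apply Lemma~\ref{visible} to both arms. If their limits differ, $\mu$ is bounded. If one arm is constant, there is at most one word. Otherwise they have a common limit $\omega$, and
$$\nu(k):=\lcp(Z_k,\omega)=q(k)+O(k^{d-1})$$
for a cut $q$ of degree $d\ge1$. Let $q'$ be the corresponding cut of $Z'_k$. Apart from $\omega[0,n')$, the words to be counted come from the $k$ such that
\begin{equation}\label{range}
\nu(k)<n'\le\mu(k).
\end{equation}
There are $O(n^{1/d})$ such $k$. If $\mu(k)\le q(k)+Ck^{d-1}$ for all large $k$, then (\ref{range}) gives $|q(k)-n'|\le Ck^{d-1}$, which leaves $O(1)$ values.

Otherwise $\mu(k)>\nu(k)$ infinitely often. For these $k$ we have $\lcp(Z'_k,\omega)=\nu(k)$, so $q-q'$ has degree at most $d-1$. By Lemma~\ref{jump}, $\mu(k)\ge q(k)+\kappa k^d$ on a progression. Then, for every large $n$, (\ref{range}) holds for $\Theta(n^{1/d})$ values of $k$ of order $n^{1/d}$. They belong to $I_0(n)$, so they give factors of $u$. Each word $Z_k[0,n')$ determines $\nu(k)$, and hence $k$ up to a bounded error. Thus $\pal_u(n)\ge\kappa n^{1/d}$, which completes the proof.
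\end{proof}

\section{On a question of Allouche, Baake, Cassaigne and Damanik}

The question in \cite{ABCD} concerns fixed points. We finish by showing that the list of Theorem~\ref{main} cannot be shortened for them.

\begin{theorem}\label{examples}
Every behavior listed in Theorem~\ref{main} occurs for a fixed point of a non-erasing morphism. In particular, for every $d\ge1$ there is such a fixed point $u$ with
$$0<\limsup_{n\to\infty}\pal_u(n)/n^{1/d}<\infty.$$
\end{theorem}

\begin{proof}
Fixed points whose palindrome complexity is ultimately zero, of order $1$, or of order $\log\log n$ on even lengths are given in \cite{ABCD}.

For $\log n$, take $a\to azxzpq$, $x\to xx$, $z\to zzz$, with $p,q$ fixed. The fixed point is $a\prod_{k\ge0}z^{3^k}x^{2^k}z^{3^k}pq$. Its palindromes are powers of letters and the words $z^ix^{2^k}z^i$ with $i\le3^k$. There are $\Theta(\log n)$ of each even length $n$.

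For $n^{1/d}$, take
$$a\to a\,z\,x_d\,z\,p\,q,\qquad z\to zz,\qquad x_i\to x_{i-1}\,q_i\,p_i\,x_i\,p_i\,q_i\,x_{i-1}\quad(1\le i\le d),$$
all other letters being fixed. The word $X_{i,k}=\sigma^k(x_i)$ is a palindrome of odd length $\Theta(k^i)$, and a central factor of $X_{i,k+1}$. The fixed point is
$$u=a\prod_{k\ge0}z^{2^k}X_{d,k}\,z^{2^k}pq.$$
The only square of a letter in $u$ is $zz$. Each maximal block of $z$'s has two different neighbors, and so does each occurrence of $p$, $q$, $p_i$ or $q_i$. For $i<d$, each occurrence of $x_i$ is the center of a factor $X_{i,j}$ that has $q_{i+1}$ as exactly one of its neighbors. Indeed, the other neighbor is $p_{i+1}$, or $z$, or some $p_l$ or $q_l$ with $l>i+1$.

So the palindromes of length at least $2$ are the powers of $z$, the central factors of the $X_{i,k}$ with $1\le i\le d$, and the words $z^jX_{d,k}z^j$ with $1\le j\le2^k$. Hence $\pal_u(n)=1$ for even $n$, while for odd $n\ge3$
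$$\pal_u(n)=d+1+\#\{k:\ |X_{d,k}|<n\le|X_{d,k}|+2^{k+1}\}=\Theta(n^{1/d}).$$
\end{proof}

\end{document}
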